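\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cf}{cf}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
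\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Brou\'e's conjecture for reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over a non-archimedean local field with residue field $\mathbb{F}_q$, and let $\ell$ be a prime which divides $q-1$ but not the order of the Weyl group.
We determine when the analogue of Brou\'e's abelian defect group conjecture holds for the principal block of $G$ in characteristic $\ell$.
This block is derived equivalent to the principal block of the normalizer of a split maximal torus if and only if every simple factor of $G$ has rank one.
In particular, Puig's theorem on finite Chevalley groups does not extend to $p$-adic $\GL_3$.

We find the Satake parameters and the order of nilpotence at which the two blocks differ.
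We also show that, for almost all $\ell$, the block depends on the local field only through the $\ell$-adic valuation of $q-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We decide whether the principal $\ell$-block of a split $p$-adic group is governed by the normalizer of its Sylow $\ell$-subgroup when $q\equiv 1 \bmod \ell$ and $\ell$ is prime to the order of the Weyl group.
The answer is obtained from the first Hochschild cohomology group of the block, regarded as a module over the center.

\subsection{Main ideas and theorems}

Let $F$ be a non-archimedean local field with residue field $\Fq$.
Let $\mathbf G$ be a split connected reductive group which is not a torus, with split maximal torus $\mathbf T$, root system $\Phi$ and Weyl group $W$.
Put $G=\mathbf G(F)$ and $N=N_{\mathbf G}(\mathbf T)(F)$.
We work over $k=\overline{\mathbb F}_\ell$, where
\begin{itemize}
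\item $q\equiv 1 \bmod \ell$
\item $\ell$ does not divide $\#W$.
\end{itemize}
Write $n$ for the largest power of $\ell$ dividing $q-1$, and $\Delta$ for the Sylow $\ell$-subgroup of $\mathbf T(\Fq)$.

The abelian group $\Delta$ is a Sylow $\ell$-subgroup of $\mathbf G(\Fq)$.
Brou\'e's conjecture \cite{broue} therefore predicts a derived equivalence between the principal blocks of $\mathbf G(\Fq)$ and of the normalizer of $\Delta$.
Puig \cite{puig} proved that these blocks are even Morita equivalent.

The same question can be asked of $G$.
The Teichm\"uller lift of $\Delta$ is a Sylow $\ell$-subgroup of every standard parahoric subgroup, and its normalizer in $G$ is $N$.
Let $\cB(G)$ and $\cB(N)$ be the principal blocks of the categories of smooth $k$-representations.
Are they equivalent, or at least derived equivalent?

We have not seen this question stated as a conjecture, and earlier work points in both directions.
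Puig's theorem applies to the reductive quotient of every parahoric subgroup.
The Iwahori--Hecke algebra of $G$ over $k$ is the group algebra of the extended affine Weyl group, a fact familiar from the Taylor--Wiles method (see \cite[Appendix B]{cht} for $\GL_n$).
Venkatesh \cite{venkatesh} showed that the derived spherical Hecke algebra of $G$ is the algebra of $W$-invariants in that of the torus.
Over $\mathbb C$, on the other hand, Iwahori's question of whether an affine Hecke algebra is isomorphic to the corresponding group algebra generally has a negative answer, by work of Xi \cite{xi} and Shoji--Xi \cite{shojixi}.
Those results need a Hecke parameter different from $1$, so they do not apply here.
Our first theorem gives a complete answer.

\begin{theorem}\label{thm global}
The following are equivalent:
\begin{enumerate}
\item $\cB(G)$ and $\cB(N)$ are equivalent
\item $\cB(G)$ and $\cB(N)$ are derived equivalent
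\item every irreducible component of $\Phi$ has rank one.
\end{enumerate}
\end{theorem}

Here and below all equivalences are $k$-linear.

The two blocks have the same center, whose maximal ideals are the $W$-orbits of Satake parameters $t\in\hat T(k)$ in the dual group $\hat G$.
Let $\cB(G)_t$ and $\cB(N)_t$ be the categories of finite length representations supported at the orbit of $t$.
Whether these agree depends only on the centralizer of $t$.

\begin{theorem}\label{thm local}
The categories $\cB(G)_t$ and $\cB(N)_t$ are equivalent if and only if every simple factor of $Z_{\hat G}(t)^\circ$ has rank one.
\end{theorem}

For a general linear group, the condition says that no eigenvalue of $t$ has multiplicity three or more.

The difference between the blocks is invisible on representations with Iwahori-fixed generators, and on their extensions up to a large length.
Let $I$ be the standard Iwahori subgroup, $I'$ the kernel of $I\to\Delta$, and $T'=I'\cap \mathbf T(F)$.
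Let $\fa\subset k\Delta$ be the augmentation ideal.
Define $\cB_j(G)\subset\cB(G)$ by the condition $\fa^jV^{I'}=0$, and $\cB_j(N)\subset \cB(N)$ by the condition $\fa^jV^{T'}=0$.

\begin{theorem}\label{thm truncated}
The categories $\cB_j(G)$ and $\cB_j(N)$ are equivalent for $j\le 2n-2$.
If $\Phi$ has a component of rank at least two, then they are not derived equivalent for any $j\ge 2n-1$.
\end{theorem}

One consequence of Puig's theorem is that the principal block of $\mathbf G(\Fq)$ depends on $q$ only through $n$.
This consequence survives for $p$-adic groups.

\begin{theorem}\label{thm field}
There is an integer $M\geq 1$, depending only on the root datum of $\mathbf G$, with the following property.
Suppose that $\ell\nmid M\cdot\#W$, and let $F,F'$ be local fields whose residue cardinalities $q,q'$ are both $1$ modulo $\ell$.
If $v_\ell(q-1)=v_\ell(q'-1)$ then $\cB(\mathbf G(F))$ and $\cB(\mathbf G(F'))$ are equivalent.
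Otherwise they are not derived equivalent.
\end{theorem}

We also deduce that the identification of the Iwahori--Hecke algebra with a group algebra usually has no lift to the level of cochains.

\begin{corollary}\label{cor dg}
The differential graded algebras $\REnd_G(k[G/I])$ and $\REnd_N(k[N/\mathbf T(\cO_F)])$ are quasi-isomorphic if and only if every component of $\Phi$ has rank one.
\end{corollary}

We now describe the method.
The blocks are module categories for two orders $H$ and $B$ in a single Azumaya algebra.
The order $B$ is a group algebra, and $H$ is obtained from it by adding nilpotent terms with poles along the root divisors.
These orders are conjugate in codimension one.
The derivations of the center which extend to $B$ are cut out by conditions in codimension one, and this property is a derived invariant.
We show that it fails for $H$.
An Euler vector field extends to $H$ in codimension one, but is obstructed where two non-orthogonal root divisors meet.

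\begin{remark}\label{rmk credit}
Several of our tools adapt known constructions.
The intertwining operators of Section \ref{sec intertwiners} and the reduction to the centralizer in Section \ref{sec centralizer} are Lusztig's \cite[\S\S5, 8]{lusztig}.
The conjugation in Lemma \ref{conjugation} is a multiplicative form of the change of generators relating Lusztig's and Drinfeld's \cite{drinfeld} presentations of a graded Hecke algebra.
That change of generators is given by Ram and Shepler \cite{ramshepler}, who also treat wreath products.
Our obstruction has the same shape as their formula for the commutator of the new generators, which was interpreted in Hochschild cohomology by Shepler and Witherspoon \cite{sw}.
A non-trivial deformation class does not by itself exclude an abstract equivalence, and this is why the invariant of Section \ref{sec obstruction} is needed.
For the decomposition of the unipotent category into $\ell$-blocks see \cite{lanard}, and for a recent application of modular representations of reductive groups to the commuting scheme see \cite{sy}.
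\end{remark}

\subsection{Structure of the paper}

In Section \ref{sec setup} we identify the two blocks with categories of modules over $H$ and $B$.
Section \ref{sec comparison} contains the positive results: the comparison to first order, the reduction to the centralizer of a Satake parameter, and the change of local field.
In Section \ref{sec obstruction} we define the derived invariant and prove Proposition \ref{euler}, which is the main computation.
The theorems are deduced in Section \ref{sec proofs}.

\section{Setup for the principal block}\label{sec setup}

Note that $\ell$ is odd, since $\#W$ is even.
Let $X=X_*(\mathbf T)$ and let $\Phi^+$ be the positive system defining $I$.
Fix a uniformizer of $F$ and a generator of $\Fq^\times$.
These choices identify $\Delta$ with $X/nX$ and $\mathbf T(F)/T'$ with $\Delta\times X$.
For $x\in X$ we write $[x]\in\Delta$ for its class and $\theta_x\in k[X]$ for the corresponding basis element.
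For $\alpha\in\Phi$ put
\[
\sigma_\alpha=\sum_{i=0}^{n-1}[\alpha^\vee]^i=([\alpha^\vee]-1)^{n-1},\qquad
c_\alpha=u\sigma_\alpha,\qquad \delta_\alpha=1-\theta_{-\alpha^\vee},
\]
where $u=(q-1)/n\in k^\times$.
For $\theta\in k[X]$ put $\partial_\alpha\theta=(\theta-s_\alpha\theta)/\delta_\alpha\in k[X]$.
Let $A=k\Delta\otimes k[X]$.
Then $c_{-\alpha}=c_\alpha$ and $w(c_\alpha)=c_{w\alpha}$.
For $g\in \Delta$ and $a\in A$ we have
\begin{equation}\label{c facts}
c_\alpha^2=0,\qquad c_\alpha s_\alpha(g)=c_\alpha g,\qquad c_\alpha(a-s_\alpha a)\in c_\alpha\delta_\alpha A .
\end{equation}

\subsection{A projective generator}

Let $H=k[I'\backslash G/I']$ be the Hecke algebra of $I'$.
We recall its Bernstein presentation.

\begin{proposition}\label{bernstein}
The algebra $H$ contains $A$, and is a free left $A$-module with a basis $(T_w)_{w\in W}$.
We have $T_vT_w=T_{vw}$ whenever the lengths of $v$ and $w$ add.
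For a simple root $\alpha$ with reflection $s$, and for $g\in\Delta$ and $\theta\in k[X]$, we have
\[
T_s^2=1+c_\alpha T_s,\qquad T_sg=s(g)T_s,\qquad T_s\theta=s(\theta)T_s+c_\alpha\partial_\alpha\theta .
\]
\end{proposition}

\begin{proof}
This is the presentation of the pro-$p$ Iwahori--Hecke algebra given in \cite[Theorem 1]{vig05} and \cite[\S5]{vig16}, multiplied by the central idempotent which averages over the prime-to-$\ell$ part of $\mathbf T(\Fq)$.
Under this specialization $q^{1/2}$ and $\alpha^\vee(-1)$ become $1$, while $\sum_{z\in\Fq^\times}\alpha^\vee(z)$ becomes $c_\alpha$.
\end{proof}

\begin{proposition}\label{generator}
The representation $k[G/I']$ is a finitely generated projective generator of a direct factor of the category of smooth $k$-representations of $G$.
\end{proposition}

\begin{proof}
It is projective because the pro-order of $I'$ is prime to $\ell$.
Let $K$ run through the parahoric subgroups containing $I$.
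Write $\mathsf K$ for the finite reductive quotient of $K$, and $\mathsf I'\subset\mathsf K$ for the image of $I'$.
The representations $\ind_K^Gk[\mathsf K]$ are projective and generate the depth zero subcategory, which is a direct factor \cite[Appendix A]{dat}.

The Weyl group of $\mathsf K$ embeds in $W$.
Hence $k[\mathsf K/\mathsf I']$ is a projective generator of the principal block of $\mathsf K$; it is the module which gives Puig's equivalence (see \cite[Theorem 23.12]{ce} and its proof).
Write $k[\mathsf K]=\tau_0\oplus\tau_1$, where $\tau_0$ is the principal block.
Then $\ind_K^G\tau_0$ is a summand of a finite sum of copies of $\ind_K^Gk[\mathsf K/\mathsf I']=k[G/I']$.

It remains to show that there are no non-zero maps in either direction between $k[G/I']$ and $\ind_K^G\tau_1$.
Every double coset in $K\backslash G/I'$ has a representative $g\in N$.
For such a $g$, the image of $K\cap gI'g^{-1}$ in $\mathsf K$ is conjugate to $\mathsf I'$.
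By Mackey's formula the two spaces of maps are sums of copies of $\Hom_{\mathsf K}(k[\mathsf K/\mathsf I'],\tau_1)$ and of $\Hom_{\mathsf K}(\tau_1,k[\mathsf K/\mathsf I'])$ respectively.
Both vanish.
\end{proof}

Thus $V\mapsto V^{I'}$ identifies this direct factor with the category of $H$-modules.

The subgroup $T'$ is normal in $N$ and has pro-order prime to $\ell$, so the representations of $N/T'$ form a direct factor of those of $N$.
Since $T'$ contains the $2$-torsion of $\mathbf T(\cO_F)$, the Tits representatives give an isomorphism $N/T'\cong(\Delta\times X)\rtimes W$.
The group algebra of $N/T'$ is therefore
\[
B=A\rtimes W .
\]
We will see in Lemma \ref{intertwiners} that $H$ and $B$ both have center $A^W$, which has no non-trivial idempotents.
Both direct factors contain the trivial representation.
They are therefore the principal blocks $\cB(G)$ and $\cB(N)$.

\subsection{Intertwining operators}\label{sec intertwiners}

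From now on we fix $j\in\ZZ_{\ge1}\cup\{\infty\}$, put $R=k\Delta/\fa^j$, and replace $A$, $H$ and $B$ by their quotients by the two-sided ideals generated by $\fa^j$.
Here $\fa^\infty=0$.
Thus $A=R\otimes k[X]$, Proposition \ref{bernstein} continues to hold, and the modules over $H$ and $B$ form the categories $\cB_j(G)$ and $\cB_j(N)$.
We keep the notation $\fa$ for the maximal ideal of $R$ and set
\[
\fb=\fa^{2n-2},\qquad P=k[X]^W,\qquad Z=A^W .
\]
The normal domain $P$ is central in $H$, and $H$ is a finite torsion-free $P$-module.

Choose a non-zero $d\in P$ which is divisible in $k[X]$ by every $\delta_\alpha$, and such that $W$ acts freely on $\Spec k[X][1/d]$.
Put $\cK=H[1/d]$ and $p_\alpha=c_\alpha/\delta_\alpha$.
Since $\delta_\alpha^{-1}+\delta_{-\alpha}^{-1}=1$, we have
\begin{equation}\label{p sum}
p_\alpha+s_\alpha(p_\alpha)=c_\alpha .
\end{equation}

\begin{lemma}\label{intertwiners}
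There is an isomorphism $\cK\cong A[1/d]\rtimes W$ which is the identity on $A$ and sends $T_{s_\alpha}$ to $s_\alpha+p_\alpha$ for each simple root $\alpha$.
The algebra $\cK$ is Azumaya over $Z[1/d]$, and both $H$ and $B$ have center $Z$.
\end{lemma}

\begin{proof}
Let $\tau_\alpha=T_{s_\alpha}-p_\alpha$.
Proposition \ref{bernstein} and \eqref{c facts} give $\tau_\alpha a=s_\alpha(a)\tau_\alpha$ for $a\in A[1/d]$.
By \eqref{p sum} we have $T_{s_\alpha}^2=\tau_\alpha^2+c_\alpha\tau_\alpha$.
We also have $T_{s_\alpha}^2=1+c_\alpha\tau_\alpha$, so $\tau_\alpha^2=1$.

The product of the $\tau_\alpha$ along a reduced word for $w$ equals $T_w$ plus an $A[1/d]$-combination of the $T_v$ with $v<w$.
Choosing one word for each $w$ therefore gives a basis $(\tau_w)$ of $\cK$.
If a second word for $w$ gives $\sum_v b_v\tau_v$, then $b_v(v\theta-w\theta)=0$ for all $\theta\in k[X]$.
Hence $b_v=0$ for $v\ne w$, and comparing leading terms gives $b_w=1$.
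This proves the braid relations and the isomorphism.

The extension $A[1/d]/Z[1/d]$ is Galois with group $W$, so $\cK$ is Azumaya with center $Z[1/d]$.
Finally $H\cap A[1/d]=B\cap A[1/d]=A$.
\end{proof}

We regard $H$ and $B$ as subalgebras of $\cK$ by means of this lemma.
Let $\Phi(w)=\Phi^+\cap -w\Phi^+$.
Expand $T_w$ along a reduced word.
Every term involving two of the $p_\beta$ lies in $\fb\cK$, so
\begin{equation}\label{expansion}
T_w\equiv w+\sum_{\beta\in\Phi(w)}p_\beta s_\beta w \pmod{\fb\cK}.
\end{equation}
In particular $cT_w\equiv cw \bmod \fb\cK$ whenever $c\in\fa^{n-1}A[1/d]$.
Since $\fb\cK\cap H=\fb H$, it follows that for $\theta\in k[X]$
\begin{equation}\label{commutator}
[T_w,\theta]\equiv(w\theta-\theta)T_w-\sum_{\beta\in\Phi(w)}c_\beta\,\partial_\beta(w\theta)\,T_{s_\beta w}\pmod{\fb H}.
\end{equation}

\section{Comparison with the group algebra}\label{sec comparison}

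In this section we construct the equivalences asserted in the introduction.
When a flat $P$-algebra $P'$ is given, a prime on a $P$-module denotes base change to $P'$.

\subsection{Removing the terms of first order}

\begin{lemma}\label{conjugation}
Let $P'$ be a flat $P$-algebra.
Suppose that we are given idempotents $e_\alpha\in A'$, for $\alpha\in\Phi$, such that
\begin{enumerate}
\item $e_{-\alpha}=e_\alpha$ and $w(e_\alpha)=e_{w\alpha}$
\item $\delta_\alpha$ is invertible in $(1-e_\alpha)A'$
\item $e_\alpha c_\alpha e_\beta c_\beta=0$ for all $\alpha,\beta$.
\end{enumerate}
Then there is a unit $\gamma\in\cK'$ with $\gamma H'\gamma^{-1}=B'$.
\end{lemma}

\begin{proof}
By (2), the algebra $H'$ is generated by $A'$ and the elements $s_\alpha+e_\alpha p_\alpha$ with $\alpha$ simple.
Put $f_\alpha=\delta_\alpha^{-1}-\frac12$, so that $f_{-\alpha}=-f_\alpha$, and set
\[
\epsilon=\frac12\sum_{\beta\in\Phi^+}e_\beta c_\beta f_\beta s_\beta,\qquad \gamma=1-\epsilon .
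\]
The elements $e_\beta c_\beta$ generate a two-sided ideal of $\cK'$ of square zero.
In particular $\gamma^{-1}=1+\epsilon$.

A simple reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$, so $s_\alpha\epsilon-\epsilon s_\alpha=-e_\alpha c_\alpha f_\alpha$.
For $\alpha$ simple and $a\in A'$ we obtain
\begin{align*}
\gamma(s_\alpha+e_\alpha p_\alpha)\gamma^{-1}&=s_\alpha+\tfrac12e_\alpha c_\alpha,\\
\gamma a\gamma^{-1}&=a+\frac12\sum_{\beta\in\Phi^+}e_\beta c_\beta f_\beta(a-s_\beta a)s_\beta .
\end{align*}
By \eqref{c facts} these lie in $s_\alpha+\fa B'$ and $a+\fa B'$ respectively, and $\gamma$ commutes with $R$.
Thus $\gamma H'\gamma^{-1}$ is an $R$-submodule of $B'$ which surjects onto $B'/\fa B'$.
As $\fa$ is nilpotent, it equals $B'$.
\end{proof}

\begin{corollary}\label{easy cases}
The algebras $H'$ and $B'$ are conjugate in $\cK'$ in each of the following cases:
\begin{enumerate}
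\item $P'=P$ and $j\le 2n-2$
\item $P'$ is the completed local ring of $P$ at a prime of height one.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case take $e_\alpha=1$.
In the second case $k[X]\otimes_PP'$ is a product of discrete valuation rings.
Let $e_\alpha$ be the idempotent of those factors in which $\delta_\alpha$ is not a unit.
If $\beta\neq\pm\alpha$, then $\delta_\alpha$ and $\delta_\beta$ are coprime in $k[X]$, so $e_\alpha e_\beta=0$.
If $\beta=\pm\alpha$, then $c_\alpha c_\beta=0$.
\end{proof}

\begin{lemma}\label{rank one}
Suppose that every component of $\Phi$ has rank one.
Then the elements $\gamma_\alpha=1-\frac12c_\alpha f_\alpha s_\alpha$, for $\alpha\in\Phi^+$, commute with each other and with $R$.
Their product $\gamma$ satisfies $\gamma H\gamma^{-1}=B$.
\end{lemma}

\begin{proof}
For distinct positive roots $\alpha,\beta$, the reflection $s_\alpha$ fixes $\beta^\vee$.
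Hence $\gamma_\alpha$ commutes with $s_\beta$, $p_\beta$, $c_\beta$ and $\gamma_\beta$.
Apply the computation of Lemma \ref{conjugation} to the root system $\{\pm\alpha\}$.
It shows that conjugation by $\gamma_\alpha$ fixes $R$, sends $T_{s_\alpha}$ to $s_\alpha+\frac12c_\alpha$, and sends $a\in A$ into $a+\fa As_\alpha$.

Applying the $\gamma_\alpha$ in turn, we find that conjugation by $\gamma$ sends $T_{s_\alpha}$ into $s_\alpha+\fa B$ and $a$ into $a+\fa B$.
We conclude as in Lemma \ref{conjugation}.
\end{proof}

\subsection{Reduction to the centralizer}\label{sec centralizer}

Let $t\in\hat T(k)=\Hom(X,k^\times)$.
Put $\Phi_t=\{\alpha\in\Phi: t(\alpha^\vee)=1\}$ and $\Phi_t^+=\Phi_t\cap\Phi^+$.
The root system $\Phi_t$ is dual to that of $Z_{\hat G}(t)^\circ$.
The stabilizer of $t$ in $W$ is $W(\Phi_t)\rtimes\Omega_t$, where $\Omega_t$ consists of the elements which fix $t$ and preserve $\Phi_t^+$.

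Let $P'$ be the completion of $P$ at the image of $t$.
Then $A'=\prod_{v\in Wt}A_v$, where $A_v=R\otimes\cO_v$ and $\cO_v$ is the completed local ring of $k[X]$ at $v$.
Let $1_v\in A'$ be the corresponding idempotents.
Let $H_v$ be the subalgebra of $A_v[1/d]\rtimes W(\Phi_v)$ generated by $A_v$ and the elements $s_\beta+p_\beta$, where $\beta$ runs through the simple roots of $\Phi_v^+$.

Translation by $t$ commutes with $W(\Phi_t)$ and fixes $\delta_\beta$ for $\beta\in\Phi_t$.
So $H_t$ is the completion at the parameter $1$ of the algebra $H$ attached to the split group with cocharacter lattice $X$ and roots $\Phi_t$.

\begin{lemma}\label{reduction}
We have $H'1_tH'=H'$ and $1_tH'1_t=\bigoplus_{\omega\in\Omega_t}H_t\,\omega$.
\end{lemma}

\begin{proof}
If $\alpha\notin\Phi_v$ then $p_\alpha1_v\in A_v$.
Hence $H'$ is generated by $A'$ together with the following elements, where $\alpha$ is a simple root of $\Phi^+$:
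\[
s_\alpha1_v\quad(\alpha\notin\Phi_v),\qquad\qquad (s_\alpha+p_\alpha)1_v\quad(\alpha\in\Phi_v).
\]
Call $w\in W$ admissible for $v$ if $w\Phi_v^+\subset\Phi^+$.
In that case a reduced word for $w$ expresses $w1_v$ as a product of generators of the first kind, so $w1_v\in H'$.
Moreover $w^{-1}$ is admissible for $wv$, and $wH_vw^{-1}=H_{wv}$.
Every coset of $W(\Phi_t)$ contains an element admissible for $t$, which proves that $H'1_tH'=H'$.

The sum of the spaces $wH_v$, taken over all $v$ and all $w$ admissible for $v$, is a subalgebra of $\cK'$ which contains the generators.
This gives the inclusion $1_tH'1_t\subset\bigoplus_\omega H_t\omega$.

For the reverse inclusion it is enough to show that $(s_\beta+p_\beta)1_t\in H'$ for each simple root $\beta$ of $\Phi_t^+$.
Choose $w$ admissible for $t$ such that $w\beta$ has minimal height.
We claim that $w\beta$ is simple in $\Phi^+$.
If not, there is a simple root $\alpha\ne w\beta$ with $\langle w\beta,\alpha^\vee\rangle>0$.
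Distinct simple roots of $\Phi_{wt}^+$ pair non-positively, so $\alpha\notin\Phi_{wt}$.
Then $s_\alpha w$ is admissible for $t$ and $s_\alpha w\beta$ has smaller height, which is a contradiction.
So $w\beta$ is simple, and
\[
(s_\beta+p_\beta)1_t=(w^{-1}1_{wt})\cdot(s_{w\beta}+p_{w\beta})1_{wt}\cdot(w1_t)\in H'. \qedhere
\]
\end{proof}

\subsection{Changing the local field}

Once $n$ is fixed, the algebra $H$ depends on $F$ only through the scalar $u$.
We show that $u$ can be rescaled by an automorphism of $k\Delta$.

\begin{lemma}\label{rescale}
There is an integer $M\ge1$, depending only on the root datum, with the following property.
If $\ell\nmid M$, then for every $\lambda\in k^\times$ there is a $W$-equivariant automorphism of $k\Delta$ which multiplies every $\sigma_\alpha$ by $\lambda$.
\end{lemma}

\begin{proof}
Let $J\subset\ZZ[X]$ be the augmentation ideal.
Consider the $\ZZ[X]^W$-linear map
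\[
\nu:\Hom_W(X,\ZZ[X])\to\Hom(X,\ZZ[X]/J^2)\oplus\bigoplus_{\alpha\in\Phi}\ZZ[X]/(\theta_{\alpha^\vee}-1)^2
\]
which sends $Y$ to $(Y,(Y(\alpha^\vee))_\alpha)$.
Let $\eta$ be the element $(x\mapsto\theta_x-1,\ (\theta_{\alpha^\vee}-1)_\alpha)$ of the target.

Make the flat base change to the completion of $\mathbb Q[X]^W$ at the identity.
Then $\eta$ becomes the image of the equivariant homomorphism $x\mapsto\log\theta_x$.
This completion is faithfully flat over the local ring at the identity.
So there are $f\in\ZZ[X]^W$ with $f(1)\neq0$ and $Y\in\Hom_W(X,\ZZ[X])$ such that $\nu(Y)=f\eta$.
Put $M=|f(1)|$.

If $\ell\nmid M$, then $f$ becomes a unit under the map $\ZZ[X]\to k\Delta$, $\theta_x\mapsto[x]$.
Thus $y=f^{-1}Y$ defines a $W$-equivariant linear map $X\otimes k\to\fa$.
It induces an isomorphism onto $\fa/\fa^2$, and satisfies
\[
y(\alpha^\vee)\equiv[\alpha^\vee]-1\pmod{([\alpha^\vee]-1)^2}.
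\]
In particular $y(\alpha^\vee)^{n-1}=\sigma_\alpha$.

Every element of $\fa$ has $n$th power zero.
By counting dimensions, $y$ therefore identifies $k\Delta$ with the quotient of $\mathrm{Sym}(X\otimes k)$ by the $n$th powers of the linear forms.
Multiplication by $\mu$ on $X\otimes k$, where $\mu^{n-1}=\lambda$, gives the required automorphism.
\end{proof}

\section{An obstruction from Hochschild cohomology}\label{sec obstruction}

Our goal in this section is to distinguish $H$ from $B$ by a property which every derived equivalence preserves, whatever its effect on the center.

\subsection{A derived invariant}

In this subsection $P'$ is either $P$ or the completion of $P$ at a maximal ideal.
It is a normal Noetherian domain.
The ring $Z'$ is the center of both $H'$ and $B'$.
It is finite and torsion-free over $P'$, and its reduced quotient is $P'$.
Hence $Z'$ and $P'$ have the same prime ideals, and it makes no difference whether torsion submodules and localizations of $Z'$-modules are formed over $Z'$ or over $P'$.

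\begin{definition}
A torsion-free $Z'$-module $U$ is saturated if $U=\bigcap_\fp U_\fp$ inside the localization of $U$ at the minimal prime.
Here $\fp$ runs through the primes of height one.
\end{definition}

For $\Lambda\in\{H',B'\}$, let $\cD(\Lambda)\subset\Der_k(Z')$ be the $Z'$-module of those derivations of the center which extend to $\Lambda$.

\begin{lemma}\label{invariant}
The module $\cD(B')$ is saturated.
If $H'$ and $B'$ are derived equivalent, then $\cD(H')$ is saturated.
\end{lemma}

\begin{proof}
Let $D$ be a derivation of $B'$.
Taking the coefficient of $1\in W$ in $D(a)$ defines a derivation of $A'$ which agrees with $D$ on $Z'$.
Its average over $W$ also agrees with $D$ on $Z'$.
Conversely, a $W$-equivariant derivation of $A'$ extends to $B'$.
It is determined by its restriction to $Z'$, because $A'[1/d]$ is \'etale over $Z'[1/d]$.
Hence $\cD(B')\cong\Der_k(A')^W$.

This is a direct summand of $\Der_k(A')$, which is a finite free module over the regular ring $k[X]\otimes_PP'$.
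That ring is finite and torsion-free over $P'$ and is normal, so it is the intersection of its localizations at the height one primes of $P'$.
This proves the first claim.

Restriction to the center gives a surjection $\HH^1(\Lambda)\to\cD(\Lambda)$ with torsion-free target.
Suppose that a derivation $D$ of $\Lambda$ vanishes on $Z'$.
Its extension to the Azumaya algebra $\cK'$ is inner, so $d^iD$ is inner on $\Lambda$ for large $i$.
Thus $\cD(\Lambda)$ is the quotient of $\HH^1(\Lambda)$ by its torsion submodule over $\HH^0(\Lambda)=Z'$.
A derived equivalence induces an isomorphism of graded Hochschild cohomology algebras \cite[Proposition 2.5]{rickard91}, which proves the second claim.
\end{proof}

Let $\xi$ be a $W$-equivariant derivation of $k[X]$.
Extend it to $\cK$ by requiring it to vanish on $R$ and on $W$.
It also extends to the base changes of $\cK$ to localizations and completions of $P$.
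Since $\xi(P)\subset P$, the composite $H\xrightarrow{\xi}\cK\to\cK/H$ is a $P$-linear derivation.
Let $o(\xi)$ be its class in
\[
\cE=\Der_P(H,\cK/H)/\{\ad\gamma:\gamma\in\cK\}.
\]
The formation of $\cE$ commutes with flat base change, because $H$ is a finitely presented $P$-module.

\begin{proposition}\label{criterion}
If $o(\xi)$ has non-zero image in $\cE'$, then $H'$ and $B'$ are not derived equivalent.
\end{proposition}

\begin{proof}
Let $\mathfrak c\subset P$ be the annihilator of $o(\xi)$.
We first show that $\mathfrak c$ is not contained in any prime $\fp$ of height one.
Denote base change to the completion of $P_\fp$ by a hat.
By Corollary \ref{easy cases} we have $\hat H=\gamma^{-1}\hat B\gamma$ for some unit $\gamma$.
The derivation $\xi$ preserves $\hat B$, and for $h=\gamma^{-1}b\gamma$ we have
\[
\xi(h)=\gamma^{-1}\xi(b)\gamma+[h,\gamma^{-1}\xi(\gamma)].
\]
So $o(\xi)$ vanishes in $\hat\cE$.
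By faithful flatness it vanishes in $\cE_\fp$, as required.
By going down, $\mathfrak cP'$ is not contained in any height one prime of $P'$ either.

Now let $z\in P'$.
The derivations of the Azumaya algebra $\cK'$ which restrict to $z\xi$ on $Z'$ are exactly those of the form $z\xi+\ad\gamma$.
Hence $z\xi|_{Z'}\in\cD(H')$ if and only if $z\,o(\xi)=0$ in $\cE'$, that is, if and only if $z\in\mathfrak cP'$.
It follows that $\xi|_{Z'}$ lies in every height one localization of $\cD(H')$, but not in $\cD(H')$ itself.
We conclude by Lemma \ref{invariant}.
\end{proof}

\subsection{The Euler vector field}

In this subsection $\cO$ is the completed local ring of $k[X]$ at $t=1$, with maximal ideal $\fm$ and fraction field $L$.
To lighten the notation we write $A=R\otimes\cO$, $A_L=R\otimes L$ and $\cK=A_L\rtimes W$, and we write $H=\bigoplus_wAT_w$ for the completed Hecke algebra.
Coefficients of elements of $\cK$ are always taken with respect to the left $A_L$-basis $(T_w)$.
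We will use repeatedly that $(U\otimes L)\cap(U'\otimes\cO)=U\otimes\cO$ for $k$-vector spaces $U\subset U'$.

\begin{proposition}\label{euler}
Suppose that $j\ge2n-1$ and that $\Phi$ has a component of rank at least two.
Let $\xi$ be a $W$-equivariant derivation of $\cO$ which preserves $\fm$ and induces the identity on $\fm/\fm^2$.
Then there is no $\gamma\in\cK$ such that $\xi+\ad\gamma$ preserves $H$.
\end{proposition}

\begin{proof}
Suppose that $D=\xi+\ad\gamma$ preserves $H$, and write $\gamma=\sum_w\gamma_wT_w$.
We are free to change $\gamma$ by elements of $H$ and by central elements of $\cK$.

We first record the effect of $\xi$ on $T_w$.
Since $\ell$ is odd, $\theta_{\alpha^\vee}-\theta_{-\alpha^\vee}$ is a unit multiple of $\delta_\alpha$ in $\cO$.
The ideal $\delta_\alpha\cO$ is therefore generated by the $s_\alpha$-anti-invariant elements, so it is preserved by $\xi$.
Write $\xi(\delta_\alpha)=h_\alpha\delta_\alpha$.
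As $\delta_\alpha\notin\fm^2$, we have $h_\alpha\equiv1\bmod\fm$.
By \eqref{expansion},
\begin{equation}\label{xi T}
\xi(T_w)\equiv-\sum_{\beta\in\Phi(w)}h_\beta p_\beta T_{s_\beta w}\pmod{\fb\cK}.
\end{equation}

\emph{Step 1: applying $D$ to $\Delta$.}
For $g\in\Delta$ we have $D(g)=\sum_w\gamma_w(wg-g)T_w\in H$.
So the image of $\gamma_w$ in $R\otimes(L/\cO)$ is killed by the augmentation ideal of the subgroup $\Delta_w=(w-1)\Delta$.

The order of $w$ is prime to $\ell$.
Hence $\Delta_w$ is a direct summand of $\Delta$, and it is free over $\ZZ/n\ZZ$ of rank $r(w)$, the rank of $w-1$ on $X$.
Extend a basis $g_1,\dots,g_{r(w)}$ of $\Delta_w$ to a basis of $\Delta$, and put $z_i=g_i-1$.
The ring $R$ has a basis consisting of the monomials in the $z_i$ with all exponents less than $n$ and total degree less than $j$.
The annihilator of $(z_1,\dots,z_{r(w)})$ in $R$ is thus contained in
\[
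(z_1\cdots z_{r(w)})^{n-1}R+\fa^{j-1}.
\]
This ideal is contained in $\fb$ if $r(w)\ge2$.
If $r(w)=1$, then $w=s_\alpha$ for some $\alpha\in\Phi^+$, the group $\Delta_w$ is generated by $[\alpha^\vee]$, and the ideal is contained in $c_\alpha R+\fb$.

After subtracting an element of $H$ from $\gamma$, we may therefore assume that
\[
\gamma\equiv\gamma_1+\sum_{\alpha\in\Phi^+}\lambda_\alpha p_\alpha T_{s_\alpha}\pmod{\fb\cK},\qquad \gamma_1,\lambda_\alpha\in A_L .
\]

\emph{Step 2: applying $D$ to $k[X]$.}
For $\theta\in k[X]$ we now have
\begin{equation}\label{D theta}
D(\theta)\equiv\xi(\theta)-\sum_{\alpha\in\Phi^+}\lambda_\alpha c_\alpha\,\partial_\alpha(\theta)\,T_{s_\alpha}\pmod{\fb\cK}.
\end{equation}
Note that $\partial_\alpha(\theta_x)\equiv\langle\alpha,x\rangle\bmod\fm$.
In particular $\partial_\alpha(\theta_{\alpha^\vee})$ is a unit of $\cO$.
Taking $\theta=\theta_{\alpha^\vee}$ and looking at the coefficient of $T_{s_\alpha}$ gives $\lambda_\alpha c_\alpha\in A+\fb A_L$.
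Hence $\lambda_\alpha c_\alpha\in c_\alpha A+\fb A_L$, and we may choose $\lambda_\alpha\in A$.
Both sides of \eqref{D theta} then lie in $H$, so the congruence holds modulo $\fb H$.

\emph{Step 3: applying $D$ to the $T_w$.}
Modulo $\fb\cK$ we have
\begin{equation}\label{gamma T}
[\gamma,T_w]\equiv[\gamma_1,T_w]+\sum_{\beta\in\Phi^+}\bigl(\lambda_\beta p_\beta T_{s_\beta w}-w(\lambda_\beta p_\beta)T_{ws_\beta}\bigr).
\end{equation}
By \eqref{xi T} and \eqref{gamma T}, the coefficient of $T_w$ in $D(T_w)$ is congruent to $\gamma_1-w(\gamma_1)$ modulo $\fb A_L$.
So $\gamma_1-w(\gamma_1)\in A+\fb A_L$ for every $w$.
Averaging over $W$ gives $\gamma_1\in A_L^W+A+\fb A_L$.
We may thus assume that $\gamma_1=0$.

Next consider the coefficient of $T_1$ in $D(T_{s_\alpha})$, for $\alpha\in\Phi^+$.
By \eqref{xi T} and \eqref{gamma T} it is congruent to $-h_\alpha p_\alpha+\lambda_\alpha p_\alpha-s_\alpha(\lambda_\alpha p_\alpha)$ modulo $\fb A_L$.
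This coefficient lies in $A$.
Using \eqref{p sum} and multiplying by $\delta_\alpha$, we find that
\[
c_\alpha(\lambda_\alpha+s_\alpha\lambda_\alpha-h_\alpha)\in\delta_\alpha A+\fb A\subset\fm A+\fa^nA .
\]
Since $c_\alpha\in\fa^{n-1}\setminus\fa^n$, we conclude that for every $\alpha\in\Phi^+$
\begin{equation}\label{half}
\lambda_\alpha\equiv\tfrac12\pmod{\fm A+\fa A}.
\end{equation}

\emph{Step 4: the condition of second order.}
Let $\rho\in W$ be a product of two distinct reflections.
Let $\cf:H\to R/\fa^{2n-1}$ be the map which takes the coefficient of $T_\rho$ and reduces it modulo $\fm A+\fa^{2n-1}A$.
Since $\fa^{n-1}\fb\subset\fa^{2n-1}$, formula \eqref{commutator} shows that $\cf[h,\theta]=0$ for all $h\in\fb H$ and $\theta\in k[X]$.
Combining \eqref{commutator}, \eqref{D theta} and \eqref{half}, we obtain for $x,x'\in X$
\[
\cf[D\theta_x,\theta_{x'}]=\frac12\sum_{(\alpha,\beta)\in S}c_\alpha c_\beta\,\langle\alpha,x\rangle\langle\beta,s_\alpha x'\rangle,
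\]
where
\[
S=\{(\alpha,\beta)\in\Phi^+\times\Phi^+: s_\alpha\beta\in-\Phi^+,\ s_\beta s_\alpha=\rho\}.
\]
Applying $D$ to the relation $[\theta_x,\theta_{x'}]=0$ shows that this expression is symmetric in $x$ and $x'$.
Now $\langle\beta,s_\alpha x'\rangle=\langle\beta,x'\rangle-\langle\beta,\alpha^\vee\rangle\langle\alpha,x'\rangle$, and the second term makes a symmetric contribution.
Hence
\begin{equation}\label{constraint}
\sum_{(\alpha,\beta)\in S}c_\alpha c_\beta\,(\alpha\wedge\beta)(x,x')=0\quad\text{in }R/\fa^{2n-1},
\end{equation}
where $(\alpha\wedge\beta)(x,x')=\langle\alpha,x\rangle\langle\beta,x'\rangle-\langle\alpha,x'\rangle\langle\beta,x\rangle$.

\emph{Step 5: a computation in rank two.}
Choose two simple roots which are joined in the Dynkin diagram.
List the positive roots in the plane they span as $\beta_1,\dots,\beta_m$ in angular order.
Thus $m\in\{3,4,6\}$, and $\beta_1,\beta_m$ are the chosen simple roots.
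Take $\rho=s_{\beta_2}s_{\beta_1}$, a rotation of this plane through the angle $2\pi/m$.

If $s_\beta s_\alpha=\rho$ with $\alpha,\beta\in\Phi^+$, then $\alpha$ and $\beta$ lie in the plane.
So $(\alpha,\beta)$ is either $(\beta_m,\beta_1)$ or $(\beta_i,\beta_{i+1})$ for some $1\le i<m$.
If $\alpha$ is simple then $s_\alpha\beta$ is positive.
For $1<i<m$ we have $s_{\beta_i}\beta_{i+1}=-\beta_{i-1}$.
Therefore
\[
S=\{(\beta_i,\beta_{i+1}):1<i<m\}.
\]

Each pair $\{-\beta_i,\beta_{i+1}\}$ is a base of the rank two root system.
Hence $(\beta_i,\beta_{i+1})$ is a basis of its root lattice with the same orientation as $(\beta_1,\beta_m)$, and $(\beta_i^\vee,\beta_{i+1}^\vee)$ is a basis of its coroot lattice.
It follows that $\beta_i\wedge\beta_{i+1}=\beta_1\wedge\beta_m$ and $\sigma_{\beta_i}\sigma_{\beta_{i+1}}=\sigma_{\beta_1}\sigma_{\beta_m}$.
With $x=\beta_1^\vee$ and $x'=\beta_m^\vee$, equation \eqref{constraint} becomes
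\[
u^2(m-2)\,C\,\sigma_{\beta_1}\sigma_{\beta_m}\in\fa^{2n-1},
\]
where $C$ is the determinant of the Cartan matrix of $\beta_1,\beta_m$.

For $m=3,4,6$ the integer $(m-2)C$ equals $3,4,4$ respectively.
It is non-zero in $k$, since $2m$ divides $\#W$.
As $C$ is prime to $\ell$, the elements $[\beta_1^\vee]$ and $[\beta_m^\vee]$ form part of a basis of $\Delta$.
So $\sigma_{\beta_1}\sigma_{\beta_m}$ is a basis monomial of degree $2n-2<j$, and it does not lie in $\fa^{2n-1}$.
This is a contradiction.
\end{proof}

We return to the notation of Sections \ref{sec intertwiners} and \ref{sec centralizer}.

\begin{corollary}\label{not equivalent}
Suppose that $j\ge2n-1$ and that $\Phi_t$ has a component of rank at least two.
Let $P'$ be the completion of $P$ at the image of $t$.
Then $H$ is not derived equivalent to $B$, and $H'$ is not derived equivalent to $B'$.
\end{corollary}

\begin{proof}
For $v\in Wt$ let $\fm_v\subset k[X]$ be the corresponding maximal ideal.
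By the Chinese remainder theorem there is a derivation of $k[X]$ which, for every such $v$, preserves $\fm_v$ and induces the identity on $\fm_v/\fm_v^2$.
Its average $\xi$ over $W$ has the same property.
By Proposition \ref{criterion}, both assertions follow if $o(\xi)$ is non-zero in $\cE'$.

Suppose instead that $\xi+\ad\gamma$ preserves $H'$ for some $\gamma\in\cK'$.
Multiplying by $1_t$ on both sides, we see that $\xi+\ad(1_t\gamma1_t)$ preserves $1_tH'1_t$.
Put $\cK_t=A_t[1/d]\rtimes W(\Phi_t)$.
Then $1_t\cK'1_t=\bigoplus_{\omega\in\Omega_t}\cK_t\,\omega$ as a $\cK_t$-bimodule.
Let $\gamma_0$ be the component of $1_t\gamma1_t$ with $\omega=1$.
By Lemma \ref{reduction}, the derivation $\xi+\ad\gamma_0$ preserves $H_t$.
This contradicts Proposition \ref{euler} for the root system $\Phi_t$.
\end{proof}

\section{Proofs of the main theorems}\label{sec proofs}

We take $j=\infty$ except in the proof of Theorem \ref{thm truncated}.

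\begin{proof}[Proof of Theorem \ref{thm global}]
Lemma \ref{rank one} shows that (3) implies (1), and (1) clearly implies (2).
Corollary \ref{not equivalent} with $t=1$ shows that (2) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm local}]
Let $P'$ be the completion of $P$ at the image of $t$.
The categories $\cB(G)_t$ and $\cB(N)_t$ consist of the finite length modules over $H'$ and $B'$.
These algebras are pseudocompact, so they are determined up to Morita equivalence by their categories of finite length modules \cite[Chapter IV]{gabriel}.
If $\Phi_t$ has a component of rank at least two, the categories are therefore inequivalent by Corollary \ref{not equivalent}.

Otherwise, Lemma \ref{rank one} for $\Phi_t$ gives an element $\gamma=\prod_{\alpha\in\Phi_t^+}\gamma_\alpha$ which conjugates $H_t$ onto $A_t\rtimes W(\Phi_t)$.
It commutes with $\Omega_t$, since $\Omega_t$ permutes the factors.
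By Lemma \ref{reduction} it conjugates $1_tH'1_t$ onto $1_tB'1_t$.
The idempotent $1_t$ generates the unit ideal in both $H'$ and $B'$, so these algebras are Morita equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm truncated}]
The first assertion is Corollary \ref{easy cases}(1).
The second is Corollary \ref{not equivalent} with $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm field}]
Take $M$ as in Lemma \ref{rescale}.
Suppose that the two valuations agree.
By Lemma \ref{intertwiners}, the two Hecke algebras are the subalgebras of $A[1/d]\rtimes W$ generated by $A$ together with the elements $s_\alpha+u\sigma_\alpha/\delta_\alpha$, respectively $s_\alpha+u'\sigma_\alpha/\delta_\alpha$, for $\alpha$ simple and for certain $u,u'\in k^\times$.
The automorphism of Lemma \ref{rescale} with $\lambda=u'/u$, extended by the identity on $k[X]$ and $W$, carries the first onto the second.

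Conversely, derived equivalent algebras have isomorphic centers.
By Galois descent, the localization of $Z$ at its minimal prime has length $\#\Delta=n^{\operatorname{rank}X}$.
This determines $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor dg}]
The representations $k[G/I]$ and $k[N/\mathbf T(\cO_F)]$ correspond to the modules $H/\fa H$ and $B/\fa B$.
If every component of $\Phi$ has rank one, the isomorphism of Lemma \ref{rank one} fixes $\fa$ and therefore matches these modules.
This gives the quasi-isomorphism.

For the converse, let $\Lambda$ be either $H$ or $B$.
The ideal $\fa\Lambda$ is nilpotent, and $\Lambda/\fa\Lambda=k[X]\rtimes W$ has finite global dimension.
So $\Lambda/\fa\Lambda$ generates the bounded derived category $D^b(\Lambda)$ of finitely generated modules as a thick subcategory.
Hence $D^b(\Lambda)$ is the category of perfect modules over $\REnd_\Lambda(\Lambda/\fa\Lambda)$.
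A quasi-isomorphism as in the statement thus gives an equivalence $D^b(H)\simeq D^b(B)$.

An object $U\in D^b(\Lambda)$ is a perfect complex of $\Lambda$-modules if and only if, for each $V\in D^b(\Lambda)$, the group $\Hom(U,V[i])$ vanishes for large $i$.
Indeed, by d\'evissage a bound on $i$ for $V=\Lambda/\fa\Lambda$ is also a bound for every finitely generated module $V$.
The equivalence therefore restricts to the categories of perfect complexes.
By \cite[Theorem 6.4]{rickard89} the algebras $H$ and $B$ are derived equivalent, and Theorem \ref{thm global} applies.
\end{proof}

\begin{thebibliography}{CHT08}

\bibitem[Bro90]{broue}
M.~Brou\'e, \emph{Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees}, Ast\'erisque \textbf{181--182} (1990), 61--92.

\bibitem[CE04]{ce}
M.~Cabanes and M.~Enguehard, \emph{Representation theory of finite reductive groups}, New Mathematical Monographs 1, Cambridge University Press, 2004.

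\bibitem[CHT08]{cht}
L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, with Appendix B by M.-F.~Vign\'eras, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.

\bibitem[Dat09]{dat}
J.-F.~Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.

\bibitem[Dri86]{drinfeld}
V.~G.~Drinfeld, \emph{Degenerate affine Hecke algebras and Yangians}, Funct. Anal. Appl. \textbf{20} (1986), 58--60.

\bibitem[Gab62]{gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Lan20]{lanard}
T.~Lanard, \emph{Unipotent $\ell$-blocks for simply-connected $p$-adic groups}, arXiv:2011.01165.

\bibitem[Lus89]{lusztig}
G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

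\bibitem[Pui90]{puig}
L.~Puig, \emph{Alg\`ebres de source de certains blocs des groupes de Chevalley}, Ast\'erisque \textbf{181--182} (1990), 221--236.

\bibitem[Ric89]{rickard89}
J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem[Ric91]{rickard91}
J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) \textbf{43} (1991), 37--48.

\bibitem[RS03]{ramshepler}
A.~Ram and A.~V.~Shepler, \emph{Classification of graded Hecke algebras for complex reflection groups}, Comment. Math. Helv. \textbf{78} (2003), 308--334.

\bibitem[SW08]{sw}
A.~V.~Shepler and S.~Witherspoon, \emph{Hochschild cohomology and graded Hecke algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3975--4005.

\bibitem[SX]{shojixi}
T.~Shoji and N.~Xi, \emph{Iwahori's question for affine Hecke algebras}, available on arXiv.

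\bibitem[SY26]{sy}
J.~Sempliner and X.~Yang, \emph{On the normality of the commuting scheme}, arXiv:2609.27360.

\bibitem[Ven19]{venkatesh}
A.~Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi \textbf{7} (2019), e7.

\bibitem[Vig05]{vig05}
M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbb F}_p$-representations}, Math. Ann. \textbf{331} (2005), 523--556.

\bibitem[Vig16]{vig16}
M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016), 693--753.

\bibitem[Xi94]{xi}
N.~Xi, \emph{Representations of affine Hecke algebras}, Lecture Notes in Mathematics 1587, Springer, 1994.

\end{thebibliography}

\end{document}
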